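\documentclass{article}
\usepackage{amsmath,amssymb}
\def\msun{\mathrm{M}_\odot}
\def\lgb{\ell_{\mathrm{GB}}}
\def\agb{\sqrt{\alpha_{\mathrm{GB}}}}

\begin{document}
\title{Tests of General Relativity with PSR J0514$-$4002E and GW230529:\\ dipole radiation from two lower mass-gap compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We constrain scalar dipole radiation using the published timing of PSR J0514$-$4002E, a pulsar orbiting a compact object in the lower mass gap. Comparing its spin and orbital period derivatives removes the unknown acceleration in its host cluster. If the companion is a black hole with spin below 0.875, the coupling of Einstein-scalar-Gauss-Bonnet gravity satisfies $\agb<0.53$~km at 90\% confidence, with no prior. The Bayesian limit for representative parameters is 0.31--0.36~km, so the pulsar alone does not beat GW230529. With uniform priors and a monotonic GW230529 posterior, the two sources together lower the published limits from $\lgb<0.51~\msun$ to $0.495~\msun$, and from $\agb<0.260$~km to $0.255$~km. This gain is small and depends on the spin-down prior. The pulsar limit also holds when the scalar field is screened out to $10^8$~km, where the GW230529 analyses do not apply. There it improves on the X-ray binary limit by a factor of at least 3.6.
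\end{abstract}

\section{Introduction}

Between January 2021 and August 2022, the MeerKAT telescope timed the millisecond pulsar PSR J0514$-$4002E in the globular cluster NGC 1851~\cite{Barr}. Archival detections extend the baseline back to 2005. The pulsar follows an eccentric 7.4-day orbit around a compact object of $2.35^{+0.20}_{-0.18}~\msun$ (68\% interval), which is either a heavy neutron star or a light black hole.

Light black holes are the best probes of Einstein-scalar-Gauss-Bonnet (ESGB) gravity. The gravitational-wave (GW) signal GW230529~\cite{LVK} gave S\"anger et al.~\cite{Sanger} a dipole bound of $|\delta\hat\varphi_{-2}|\lesssim8\times10^{-5}$ and a 90\% limit of $\lgb\lesssim0.51~\msun$, or $\agb\lesssim0.28$~km. The latest catalog still quotes this as the strongest limit~\cite{GWTC5}. Other analyses of the event give 0.26--0.36~km, depending on the waveform model~\cite{Gao,Julie}. Treating GW190814 as a binary black hole gave 0.25~km in a catalog analysis~\cite{Wang}, although a recent study finds 0.64~km for that event~\cite{Swain}.

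Other methods are weaker. The X-ray binary A0620$-$00 gives 1.9~km~\cite{Yagi12} and neutron-star structure gives 1.29~km~\cite{Saffer}. Ordinary binary pulsars constrain the dilatonic theory~\cite{Yordanov}, but emit no dipole radiation in the shift-symmetric one~\cite{YSY}.

Testing ESGB with a pulsar--black hole binary was proposed in Refs.~\cite{YSY,Seymour}. PSR J0514$-$4002E has been considered as a probe of cosmological mass growth~\cite{Croker}, but we know of no ESGB limit derived from it. We derive one here, combine it with GW230529, and extend it to theories with screening. All numbers follow from published measurements and the formulas below. We set $G=c=1$.

\section{Radiative test of GR with a cluster pulsar}

Consider a pulsar of mass $m_p$ and a companion of mass $m_c$, with $M=m_p+m_c$ and $\mu=m_pm_c/M$. We normalize the scalar field so that its Lagrangian is $-(\nabla\varphi)^2/8\pi$ and a body of charge $q$ has $\varphi=q/R$ at distance $R$. The dipole $\mathbf d=\sum q_A\mathbf x_A$ then radiates a power $|\ddot{\mathbf d}|^2/3$.

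At separation $r$ we have $|\ddot{\mathbf d}|=|\Delta|\,\mu M/r^2$, where $\Delta=q_c/m_c-q_p/m_p$. An orbit with semi-major axis $a$ and eccentricity $e$ has energy $-\mu M/2a$ and $\langle r^{-4}\rangle=a^{-4}(1+e^2/2)(1-e^2)^{-5/2}$. Energy balance gives the standard decay of the orbital period~\cite{DEF},
\begin{equation}
D\equiv-\dot P_b^{\rm dip}=\frac{4\pi^2\mu}{P_b}\,\frac{1+e^2/2}{(1-e^2)^{5/2}}\,\Delta^2 .
\label{eq:D}
\end{equation}
The same emission appears in inspiral tests of General Relativity (GR) as $\delta\hat\varphi_{-2}=-5\Delta^2/168$.

The observed $\dot P_b$ also contains a changing Doppler factor, caused by the cluster, the Galaxy and the proper motion. This adds the same unknown amount to $\dot P_b/P_b$ and to $\dot P/P$, where $P$ is the spin period. Pulsar astronomers use this fact to measure intrinsic spin-down rates~\cite{Freire}. We use it in the opposite direction, by forming
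\begin{equation}
Y\equiv P_b\left(\frac{\dot P}{P}\right)_{\rm obs}-\dot P_{b,\rm obs}=D+Q+S .
\label{eq:Y}
\end{equation}
Here $Q$ is the quadrupolar decay of GR and $S=P_b(\dot P/P)_{\rm int}=P_b/2\tau$, with $\tau$ the pulsar's characteristic age.

A pulsar that is not accreting spins down, so $S\ge0$. The two unknowns $D$ and $S$ therefore have the same sign and cannot cancel. This gives an upper limit on $D$ without any model of the cluster.

\section{Results}

We take the following values, with $1\sigma$ errors, from Table 1 of Ref.~\cite{Barr}:
\begin{align*}
P&=5.595947~{\rm ms}, & \dot P&=(1.9330\pm0.0013)\times10^{-19},\\
P_b&=7.447897~{\rm d}, & \dot P_b&=(18.1\pm5.6)\times10^{-12},\\
e&=0.707932, & M&=(3.8870\pm0.0045)~\msun .
\end{align*}
The total mass comes from the periastron advance. As in that work we require $m_p\ge1.17~\msun$, so $m_c\le2.72~\msun$ and $\mu\ge0.816~\msun$.

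The first term of $Y$ is $(22.23\pm0.02)\times10^{-12}$. The quadrupole formula~\cite{Peters} gives $Q=0.05\times10^{-12}$ across the allowed masses. Hence
\begin{equation}
D+S=(4.1\pm5.6)\times10^{-12},\qquad D=2.150\times10^{-9}\,(\mu/\msun)\,\Delta^2 ,
\end{equation}
which is consistent with GR. We define $\sigma=5.6\times10^{-12}$, $t=D/\sigma$, $u=S/\sigma$ and $z=0.73$. For a Gaussian timing error the likelihood is
\begin{equation}
\mathcal L(t,u)\propto\exp\left[-\tfrac12(t+u-z)^2\right],\qquad t,u\ge0 .
\label{eq:like}
\end{equation}

For every $u\ge0$, the limit $t<z+1.28=2.01$ has at least 90\% coverage. It gives
\begin{equation}
\Delta^2<6.5\times10^{-3},\qquad |\delta\hat\varphi_{-2}|<2\times10^{-4}.
\end{equation}
This is 2.5 times weaker than the GW230529 bound, at an orbital frequency about seven orders of magnitude lower.

\textbf{\textit{Systematic effects~}} The acceleration may drift during the $T=5.2\times10^8$~s of observations. The spin frequency $\nu$ has a measured second derivative $\ddot\nu=7.3\times10^{-26}~{\rm Hz\,s^{-2}}$~\cite{Barr}. Attributing all of it to such a drift changes $Y$ by at most $P_bT|\ddot\nu|/\nu=0.025\sigma$.

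The spin-down luminosity also removes mass and widens the orbit. This multiplies $S$ by $1-8\pi^2I_p/(MP^2)$, where $I_p\approx2\times10^{38}~{\rm kg\,m^2}$ is the moment of inertia. The factor is $0.999$, so the sign of $S$ is unchanged.

\section{Constraining Einstein-scalar-Gauss-Bonnet}

We use the conventions of Ref.~\cite{Sanger}, in which the action is
\begin{equation}
\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2(\nabla\varphi)^2+\lgb^2f(\varphi)\,\mathcal G\right],\qquad f=2\varphi+\mathcal O(\varphi^2).
\end{equation}
Here $\mathcal G$ is the Gauss-Bonnet invariant, and $\agb=\lgb/2\pi^{1/4}=0.5546\,(\lgb/\msun)$~km. We work to leading order in the coupling, as do the inspiral tests.

The scalar equation $\Box\varphi=-\lgb^2\mathcal G/2$ gives a stationary body the charge
\begin{equation}
q=\frac{\lgb^2}{8\pi}\int d^3x\sqrt{-g}\,\mathcal G .
\label{eq:q}
\end{equation}
This integral vanishes for a neutron star~\cite{YSY}. For a black hole of mass $m$ and spin $\chi$ it gives~\cite{Prabhu}
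\begin{equation}
q=\frac{s\,\lgb^2}{m},\qquad s=\frac{2\sqrt{1-\chi^2}}{1+\sqrt{1-\chi^2}} .
\end{equation}
The neutral pulsar feels no scalar force, so the GR value of $M$ remains valid. If the companion is a black hole, then $\Delta=s\lgb^2/m_c^2$. Writing $\ell=\lgb/\msun$ and measuring masses in $\msun$, we find
\begin{equation}
t=K\ell^4,\qquad K=98.8\,s^2\,\frac{3.887-m_c}{m_c^3}.
\label{eq:K}
\end{equation}

\textbf{\textit{The pulsar alone~}} The confidence limit is $\ell<(2.01/K)^{1/4}$, and $K$ decreases with both $m_c$ and $\chi$. We allow spins up to 0.875, the top of the range for the merger remnant proposed in Ref.~\cite{Barr}. Then $K\ge2.43$, and
\begin{equation}
\lgb<0.96~\msun,\qquad \agb<0.53~{\rm km}.
\label{eq:CL}
\end{equation}

For comparison with the GW results we also use a prior uniform in $\ell$. At fixed $K$ this is uniform in $x=t^{1/4}$. We consider two treatments of the spin-down:
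\begin{itemize}
\item Setting $u=0$ gives a posterior $w_0(x)=e^{zx^4-x^8/2}$. This yields the weakest limit of any prior on $u$, because $\mathcal L(t,u)/\mathcal L(t,0)\propto e^{-ut}$ decreases with $t$.
\item A prior uniform in $u\ge0$ gives $w_1(x)=\Phi(z-x^4)$, where $\Phi$ is the normal distribution function.
\end{itemize}
The Hermite expansion $e^{zt-t^2/2}=\sum_n{\rm He}_n(z)\,t^n/n!$ gives
\begin{align}
\int_0^xw_0&=\sum_{n\ge0}\frac{{\rm He}_n(z)\,x^{4n+1}}{n!\,(4n+1)},\\
\int_0^xw_1&=x\,\Phi(z)-\Phi'(z)\sum_{n\ge0}\frac{{\rm He}_n(z)\,x^{4n+5}}{(n+1)!\,(4n+5)} .
\end{align}
With $a_n=2^{(4n-7)/8}\,\Gamma[(4n+1)/8]$, the complete integrals are
\begin{equation}
\int_0^\infty w_0=\frac14\sum_n\frac{a_nz^n}{n!}=1.329,\qquad
\int_0^\infty w_1=\Phi'(z)\sum_n\frac{a_{n+1}z^n}{n!}=0.749 .
\end{equation}
The partial integrals reach 90\% of these values at $x=1.082$ and $x=0.948$, that is, at $t=1.37$ and $t=0.81$.

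Table~\ref{tab:psr} lists the resulting limits. Marginalizing over mass and spin produces a mixture of fixed-$K$ posteriors. The last row therefore bounds the result for every prior with $m_c\le2.72~\msun$ and $\chi\le0.875$.

\begin{table}[h]
\centering
\begin{tabular}{ccc|ccc}
$m_c/\msun$ & $\chi$ & $K$ & uniform $u$ & $u=0$ & confidence limit\\ \hline
2.35 & 0 & 11.7 & 0.51 (0.28) & 0.59 (0.32) & 0.64 (0.36)\\
2.35 & 0.7 & 8.12 & 0.56 (0.31) & 0.64 (0.36) & 0.71 (0.39)\\
2.72 & 0.875 & 2.44 & 0.76 (0.42) & 0.87 (0.48) & 0.95 (0.53)
\end{tabular}
\caption{The 90\% limits on $\lgb/\msun$ from the pulsar alone, with $\agb$ in km in parentheses. The second row is representative of a merger remnant.}
\label{tab:psr}
\end{table}

\textbf{\textit{Combination with GW230529~}} The two data sets are independent. The joint posterior is thus $p(\ell)L(\ell)$, where $p$ is the GW posterior and $L$ is the marginalized pulsar likelihood. The published quantile of $p$ is enough to bound the result.

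\medskip\noindent\textit{Lemma.} Let $\ell_0$ be the 90\% quantile of $p$. Let $L$ be positive and non-increasing, and set $I(b)=\int_0^bL\,d\ell$.
\begin{enumerate}
\item[(i)] Every quantile of the joint posterior is at most the corresponding quantile of $p$.
\item[(ii)] If $p$ is non-increasing, the joint 90\% quantile is at most the solution $\ell_*$ of
\begin{equation}
I(\ell_*)=0.9\,I(\ell_0/0.9).
\label{eq:star}
\end{equation}
Equality holds when $p$ is uniform on $[0,\ell_0/0.9]$.
\end{enumerate}

\noindent\textit{Proof.} For (i), the mean of $L$ under $p$ above any threshold is at most its mean below that threshold.

For (ii), set $b_0=\ell_0/0.9$ and $\lambda=L(b_0)$. Concavity of $I$ gives $\ell_*\le\ell_0$. With $\theta$ the step function, define
\[
h(\ell)=L(\ell)\,[\theta(\ell-\ell_*)-0.1]-\lambda\,[\theta(\ell-\ell_0)-0.1].
\]
Then $h\le0$ on $(0,\ell_*)$, $h\ge0$ on $(\ell_*,b_0)$, and $h\le0$ beyond $b_0$. Equation~\eqref{eq:star} gives $\int_0^{b_0}h=0$, so $\int_0^bh\le0$ for every $b$.

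A non-increasing $p$ is a mixture of uniform densities on intervals $[0,b]$, and therefore $\int ph\le0$. The term containing $\lambda$ integrates to zero against $p$. What remains is $\int_{\ell_*}^\infty pL\le0.1\int_0^\infty pL$. The equality case follows directly from Eq.~\eqref{eq:star}. \hfill$\square$

\medskip
We assume that $p$ is non-increasing, which we have not checked against the posterior samples. It is expected because the agnostic posteriors have their medians at $\delta\hat\varphi_{-2}>0$~\cite{Sanger}, while ESGB produces only negative values.

For the pulsar we take uniform priors on $u\ge0$, on $\chi\in[0,1]$ and on $m_c\in[2.2,2.72]$. The lower mass limit is roughly the maximum neutron-star mass~\cite{Fan}. Then $L=\langle\Phi(z-K\ell^4)\rangle/\Phi(z)$, which is decreasing.

The required prior averages are elementary. The substitution $\chi=2y/(1+y^2)$ gives $s=1-y^2$ and
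\[
\langle s^2\rangle=40/3-4\pi=0.7670,\qquad\langle s^4\rangle=0.6500,\qquad\langle s^6\rangle=0.5752 .
\]
The first three moments of $K/s^2$ are $9.871$, $105.5$ and $1208$. Hence $\langle K\rangle=7.571$, $\langle K^2\rangle=68.55$ and $\langle K^3\rangle=695$. Since $K\le15.7$, we also have $\langle K^4\rangle<1.1\times10^4$.

Taylor's theorem with $|\Phi^{(4)}|\le0.551$ gives
\begin{equation}
\frac{\Phi(z-t)}{\Phi(z)}=1-0.3983\left[t+\frac z2t^2+\frac{z^2-1}6t^3\right]\pm0.030\,t^4 ,
\end{equation}
where the last term bounds the remainder. Averaging over the prior and integrating,
\begin{equation}
I(b)=b\left[1-0.603\,b^4-1.107\,b^8+1.66\,b^{12}\pm20\,b^{16}\right].
\label{eq:I}
\end{equation}
Any $\ell_1$ with $I(\ell_1)>0.9\,I(\ell_0/0.9)$ is a joint upper limit. Table~\ref{tab:joint} verifies this inequality, taking the remainder with the unfavorable sign on both sides.

\begin{table}[h]
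\centering
\begin{tabular}{l|cc|cc|c}
GW input & $\ell_0$ & $0.9\,I(\ell_0/0.9)$ & $\ell_1$ & $I(\ell_1)$ & $\agb$ [km]\\ \hline
GW230529~\cite{Sanger} & 0.510 & $<0.4745$ & 0.495 & $>0.4750$ & $0.283\to0.275$\\
GW230529~\cite{Gao} & 0.469 & $<0.4461$ & 0.460 & $>0.4465$ & $0.260\to0.255$\\
Catalog with GW190814~\cite{Wang} & 0.451 & $<0.4324$ & 0.444 & $>0.4327$ & $0.250\to0.246$
\end{tabular}
\caption{Published 90\% limits $\ell_0$, taken at face value, and joint limits $\ell_1$ that include the pulsar.}
\label{tab:joint}
\end{table}

Each published limit is lowered. For the two GW230529 analyses, the allowed dipole flux falls by 11\% and 7\%. If the companion is a black hole only with probability $\epsilon$, then $L$ becomes $\epsilon L+1-\epsilon$. This is still decreasing, so a smaller gain remains for every $\epsilon>0$.

The gain is smaller than the spread between waveform models, and it depends on the spin-down prior. The likelihood decreases for the uniform prior and for any fixed $u\ge z$, that is, for $\tau\le2.5$~Gyr. It does not for larger ages, which are common among millisecond pulsars.

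In the extreme case $u=0$, the ratio $L(\ell)/L(0)$ is at least 1 for $\ell\le0.51$ and never exceeds $e^{z^2/2}=1.31$. The credibility of the published limits could then fall from 90\% to 87\%. Equation~\eqref{eq:CL} does not depend on this choice.

\textbf{\textit{Theories with screening~}} Now take $f=2\varphi$ and add a derivative self-interaction, such as $(\nabla\varphi)^2\Box\varphi$ or $(\nabla\varphi)^4$. The scalar equation becomes
\begin{equation}
\nabla_\mu J^\mu=-\tfrac12\lgb^2\,\mathcal G ,
\end{equation}
where $J^\mu$ is $\nabla^\mu\varphi$ plus nonlinear terms. These dominate within a screening radius $r_V$ of the black hole. We assume that the isolated hole has regular, stable hair with small backreaction.

The charge is unchanged, as is known for shift-symmetric theories~\cite{Saravani}. To see this, integrate the scalar equation over the exterior. The horizon term is the integral of $J^{[\mu}\xi^{\nu]}$ over the bifurcation surface, where the horizon Killing field $\xi$ vanishes. At infinity $J^\mu\to\nabla^\mu\varphi$. We thus recover Eq.~\eqref{eq:q}, and the neutron star remains neutral.

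The binary therefore contains a single scalar source, which makes the nonlinear problem tractable. Let $\Omega$ be the orbital angular velocity at periastron, and suppose that $\Omega r_V\ll1$. At leading post-Newtonian order the metric is flat and time derivatives drop out in the near zone. By translation invariance, the solution is the static nonlinear profile centered on the black hole, $\varphi_{\rm st}(|\mathbf x-\mathbf x_c(t)|)$. This holds even if the whole orbit lies inside $r_V$.

In the region $\max(r,r_V)\ll R\ll1/\Omega$ the field is linear, and
\begin{equation}
\varphi=\frac qR+\frac{q\,\mathbf x_c\cdot\hat{\mathbf R}}{R^2}+\dots
\end{equation}
Matching to outgoing waves gives $\mathbf d=q\,\mathbf x_c$, exactly as without screening. The neglected time derivatives in the nonlinear region change $\mathbf d$ by $\mathcal O(q\,\ddot{\mathbf x}_c\,r_V^2)$. Equations~\eqref{eq:D} and~\eqref{eq:K} therefore hold up to fractional corrections of order $\Omega^2r_V^2$ and $M/r$.

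For GW230529, $1/\Omega<5\times10^3$~km throughout the band above 20~Hz. Larger screening radii suppress the emission~\cite{deRham,Bezares}, so the unscreened templates used in the GW analyses no longer apply. For the pulsar,
\begin{equation}
\frac1\Omega=\frac{P_b}{2\pi}\frac{(1-e)^{3/2}}{(1+e)^{1/2}}=3.7\times10^9~{\rm km}.
\end{equation}
The limit in Eq.~\eqref{eq:CL} thus holds for all $r_V\lesssim10^8$~km.

Between $10^4$ and $10^8$~km, the best earlier limit that we know to carry over is the 1.9~km from A0620$-$00~\cite{Yagi12}. Our result is tighter by a factor of 3.6 at the least favorable mass and spin, and by about 5 for representative values.

\section{Conclusion}

The orbit of PSR J0514$-$4002E shows no sign of dipole radiation. If the companion is a black hole with $\chi\le0.875$, then $\agb<0.53$~km independently of the cluster potential, the intrinsic spin-down and any prior. The bound extends to screening radii almost six orders of magnitude larger than those covered by GW230529.

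In the unscreened theory the pulsar alone falls short of GW230529. The joint limits are tighter than the published ones by 2--3\%, under the assumptions stated above.

Three measurements would strengthen the test. Continued timing would reduce the error on $\dot P_b$, until the intrinsic spin-down dominates. The Einstein or Shapiro delay would fix $m_c$. A detection of spin-orbit precession would constrain the companion's spin and could identify it as a black hole~\cite{Barr}.

\end{document}
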